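\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm,hyperref}

\newcommand{\beff}{\beta_{\rm eff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sg}{\sqrt{-g}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bN}{\mathbf N}
\newcommand{\gW}{\gamma_W}
\newcommand{\hp}{h_+}
\newcommand{\hx}{h_\times}

\newcounter{hyp}
\renewcommand{\thehyp}{A\arabic{hyp}}
\newenvironment{hypothesis}[2]{\par\smallskip\noindent\refstepcounter{hyp}\label{#2}(\thehyp)~\textit{#1.}~\ignorespaces}{\par\smallskip}

\begin{document}

\title{Gravity from generalized entropy on gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In gravity from generalized entropy (GfGE), the Lagrangian is a divergence between the spacetime metric and a metric induced by matter and curvature. The known criterion for removing its massive spin-2 ghost is restricted to Minkowski space and to a common generating function, and it does not constrain the action as an effective theory. We go beyond these three restrictions. For arbitrary sector-dependent generators we derive the exact quadratic action of all gravitational modes on a linearly polarized plane wave, to all orders in the couplings and the amplitude. Growth rates are bounded over all boosted frames if and only if the Weyl tensor is absent from the induced metric or three combinations of Taylor coefficients vanish. Neither a generator flat to quadratic order nor a cancellation between sectors is sufficient. For the Tsallis, R\'enyi, and Sharma--Mittal entropies with $q>0$, and for every operator-concave generator that is not quadratic, a Weyl coupling makes a massless graviton superluminal at arbitrarily low frequency. The logarithmic theory and a range of its deformations also have an ill-posed linearized Cauchy problem on arbitrarily weak waves. Conversely, if the Weyl tensor is omitted and the connection is independent, these entropies give a nonlinear theory that is ghost-free and causal in its weak-field domain while retaining the full Ricci operator.
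\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Thermodynamic arguments reproduce the Einstein equations~\cite{Jacobson}, and it is natural to ask whether an entropy can also serve as the gravitational action. In Bianconi's gravity from entropy (GfE)~\cite{GfE,GfEthermo}, the Lagrangian is the relative entropy of two metrics on the space of 0-, 1-, and 2-forms. One is the spacetime metric. The other is induced by matter and curvature, and carries the Riemann tensor in its 2-form block. Pereira found that the Minkowski spectrum contains a tachyonic spin-2 ghost and that Ricci-flat pp-waves are exact solutions~\cite{Pereira1}. He later showed that tensor perturbations are not hyperbolic on Friedmann backgrounds that are not Einstein spaces~\cite{Pereira2}.

Gohar replaced the logarithm by a general generating function $F$, obtaining gravity from generalized entropy (GfGE)~\cite{GfGE}. His no-go result states that, for a generator common to all sectors, the massive spin-2 pole is absent on Minkowski space only if curvature enters through its scalar trace or $F''(1)=0$. Three possibilities remain open in that analysis. A generator with $F''(1)=0$ may or may not stay healthy on curved backgrounds. Different generators in different sectors may cancel the pole. Finally, the action may be read as an effective theory, as Bianconi has recently proposed~\cite{EGfE}, in which case order reduction discards the ghost. The obstruction of Ref.~\cite{Pereira2} is a high-frequency one and does not exclude this last reading. We examine all three possibilities by solving the linearized theory on an exact plane wave, a problem left open in Ref.~\cite{Pereira1}.

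The quadratic action on the wave has a closed form and involves only finitely many derivatives of the entropy functions. At zero amplitude it returns the spectrum of Ref.~\cite{GfGE}. At nonzero amplitude it gives a necessary and sufficient condition for bounded growth rates. When the Weyl tensor enters the induced metric, this condition requires the third and fourth derivatives of the 2-form generator to vanish, whether or not the Minkowski pole has been removed.

The effective reading has an obstruction of its own. The speed of one massless graviton polarization is controlled by the fourth derivative of the generator. Operator concavity, the hypothesis behind the data-processing inequality, fixes its sign to be the superluminal one. This effect persists at low frequency and with an independent connection.

The Weyl coupling is the only source of this effect. Without it, an independent connection gives Einstein gravity coupled to a subluminal scalar field that obeys the dominant energy condition. This is a third ghost-free branch, available for every entropy with $q>0$.

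Several ingredients come from earlier work. The signs that causality imposes on quartic curvature terms are due to Gruzinov and Kleban~\cite{GK} and to Bellazzini, Cheung, and Remmen~\cite{BCR}. Time advances on pp-waves were studied for individual higher-curvature terms in Refs.~\cite{CEMZ,Benakli}, and shock waves of quadratic gravity in Ref.~\cite{Edelstein}. Testing stability in all boosted frames is standard in relativistic hydrodynamics~\cite{Heller,Gavassino}. The map from Ricci-based Palatini theories to general relativity is also known~\cite{BFFV,Afonso}. Our contributions are the exact coupled spectrum, the resulting classification, and the signs that the entropy imposes on the Weyl and scalar couplings.

Section~\ref{sec:review} reviews the family of actions and Sec.~\ref{sec:waves} gives its spectrum on a wave. The no-go results are in Sec.~\ref{sec:nogo} and the ghost-free branch in Sec.~\ref{sec:free}. Section~\ref{sec:disc} concludes. The appendices contain the derivations and analytic checks.

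\paragraph*{Conventions.} We work in four dimensions with signature $(-,+,+,+)$ and the curvature signs of Ref.~\cite{GfGE}, for which de Sitter space has $R>0$. The Weyl tensor is $C_{\mu\nu\rho\sigma}$, its dual is $\tilde C_{\mu\nu\rho\sigma}=\frac12\epsilon_{\mu\nu}{}^{\alpha\beta}C_{\alpha\beta\rho\sigma}$, and $C^2$ and $C\tilde C$ are their full contractions. We write $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$ and drop the constant prefactor of the action. The sign $\simeq$ means equality up to total derivatives.

\section{Gravity from generalized entropy: a brief review}\label{sec:review}
\subsection{The family of actions}
The Riemann tensor acts on 2-forms as $R_{\mu\nu}{}^{\rho\sigma}=\mathsf C+\mathsf S+\mathsf R_0$, with Weyl, traceless-Ricci, and scalar parts. The curvature blocks of Ref.~\cite{GfGE}, with the sector couplings absorbed into the constants $\gamma$, are
\begin{equation}
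\bX_{(0)}=\gamma_{R0}R,\qquad
\bX_{(1)}=\gamma_{S1}S_\mu{}^\nu+\tfrac14\gamma_{R1}R\,\delta_\mu^\nu,\qquad
\bX_{(2)}=\gW\mathsf C+\gamma_{S2}\mathsf S+\gamma_{R2}\mathsf R_0 .
\label{eq:blocks}
\end{equation}
The \emph{GfE blocks} have every $\gamma$ equal to one constant $\beta>0$.

\begin{hypothesis}{Action}{as:action}In vacuum,
\begin{equation}
\cL=\Psi\Big(-\sum_{n=0}^2\Tr F_n(\bN_{(n)})\Big),\qquad \bN_{(n)}=\mathbf 1-\bX_{(n)} .
\label{eq:L}
\end{equation}
The functions $F_n$ and $\Psi$ are real analytic, with
\begin{equation}
-F_n(1-x)=x+\sum_{k\ge2}\kappa^{(n)}_kx^k,\qquad \Psi(y)=y+\tfrac12\psi_2y^2+O(y^3).
\end{equation}
We write $\kappa_k:=\kappa_k^{(2)}$ for the 2-form sector. The coefficient of the Einstein term is $\beff:=\gamma_{R0}+\gamma_{R1}+\gamma_{R2}>0$.
\end{hypothesis}

Functions of operators are defined by these power series, as in Ref.~\cite{Pereira1}. Our backgrounds have all eigenvalues of $\bN_{(n)}$ equal to one, so they satisfy the positivity condition of Ref.~\cite{GfGE}. We do not require the perturbed eigenvalues to be real. On Ricci-flat metrics with $\gW\ne0$ that would force $C\tilde C=0$ and exclude even the Kerr metric. Matter enters $\bN_{(n)}$ quadratically and does not mix with metric perturbations of a vacuum solution.

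\subsection{Entropies and the Minkowski spectrum}
The Sharma--Mittal family has $F_n(x)=(x^{1-q}-1)/(1-q)$ in all sectors, and
\begin{equation}
\kappa_2=\frac q2,\qquad \kappa_3=\frac{q(q+1)}6,\qquad \kappa_4=\frac{q(q+1)(q+2)}{24},\qquad \psi_2=\frac{r-q}{11}.
\label{eq:SM}
\end{equation}
It contains Tsallis ($r=q$), R\'enyi ($r=1$), and GfE ($q=r=1$).

The traces $\Tr\mathsf C^2=C^2$, $\Tr\mathsf S^2=2S_{\mu\nu}S^{\mu\nu}$, and $\Tr\mathsf R_0^2=R^2/6$ give, up to the Gauss--Bonnet term,
\begin{equation}
\cL=\beff R+c_CC^2+c_RR^2+\cL_{\ge3},\qquad c_R:=c_Q+\tfrac12\psi_2\beff^2 .
\label{eq:split}
\end{equation}
Here $\cL_{\ge3}$ contains the terms of degree at least three in the curvature, and
\begin{align}
c_C&=\kappa_2(\gW^2+\gamma_{S2}^2)+\tfrac12\kappa_2^{(1)}\gamma_{S1}^2,\\
c_Q&=\kappa_2^{(0)}\gamma_{R0}^2+\kappa_2^{(1)}\big(\tfrac14\gamma_{R1}^2+\tfrac1{12}\gamma_{S1}^2\big)+\tfrac16\kappa_2(\gamma_{R2}^2+\gamma_{S2}^2).
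\end{align}
On Minkowski space the spin-2 ghost has $m_2^2=-\beff/(2c_C)$ and the scalar has $m_0^2=\beff/(6c_R)$~\cite{Stelle,GfGE}. The criterion of Ref.~\cite{GfGE} is $c_C=0$.

\section{Quadratic action and particle content on a plane wave}\label{sec:waves}
\subsection{Background}
\begin{hypothesis}{Plane wave}{as:wave}The background is
\begin{equation}
ds^2=-2\,du\,dv+E_1(u)^2dx^2+E_2(u)^2dy^2,\qquad E_1''=a\,E_1,\quad E_2''=-a\,E_2,
\label{eq:wave}
\end{equation}
on an interval of $u$ where $E_1,E_2>0$. The profile $a(u)$ is any smooth function.
\end{hypothesis}
Primes on fields denote $\partial_u$ and dots denote $\partial_v$. Components refer to the frame $(\partial_u,\partial_v,E_1^{-1}\partial_x,E_2^{-1}\partial_y)$, labelled $u,v,1,2$. The metric is Ricci flat, and its only independent curvature components are $R_{u1u1}=-R_{u2u2}=-a$.

This metric solves every theory~\eqref{eq:L}, as is known for the logarithm~\cite{Pereira1} and expected from the general properties of plane waves~\cite{HS}. Indeed, the first three terms of Eq.~\eqref{eq:split} are stationary on Ricci-flat metrics. Since $\mathsf C^2=0$, each monomial in $\cL_{\ge3}$ vanishes together with its first derivative with respect to the curvature.

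\subsection{Quadratic action}
Consider perturbations $h_{\mu\nu}$ proportional to $e^{-ik_vv}$, with $k_v\ne0$. The isometry
\begin{equation}
x\to x+b\!\int\! E_1^{-2}du,\qquad v\to v+bx+\tfrac12b^2\!\int\! E_1^{-2}du
\end{equation}
shifts the momentum along $x$ by $bk_v$, and similarly for $y$. Every Fourier mode with real $k_v\neq0$ is therefore the image of a mode independent of $x$ and $y$. We restrict to such modes and also allow complex $k_v$.

Because $\partial_v$ is covariantly constant, the conditions $h_{v\mu}=0$ determine the gauge parameters $\xi_v$, $\xi_i$, and $\xi_u$ in turn by division by $k_v$. No gauge freedom remains. The gauge may be imposed in the action: once the equations $\mathcal E^{uu}=\mathcal E^{ui}=\mathcal E^{ij}=0$ hold, the Noether identity $\nabla_\mu \mathcal E^{\mu\nu}=0$ gives $\partial_v\mathcal E^{v\nu}=0$ for $\nu=u,i,v$ in turn. The six remaining fields are
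\begin{equation}
h_{11}=s+\hp,\qquad h_{22}=s-\hp,\qquad h_{12}=\hx,\qquad b_i:=\dot h_{ui},\qquad \varrho:=\delta R .
\end{equation}
The variable $\varrho$ replaces $h_{uu}$, since $\delta R=\ddot h_{uu}+\cdots$. We absorb a factor $\sqrt{E_1E_2}$ into each field and define
\begin{equation}
\cD:=-2\partial_u\partial_v,\qquad Z:=a(u)\,\partial_v^2,\qquad g_3:=\kappa_3\gW(\gW^2+\gamma_{S2}^2).
\end{equation}

\paragraph*{Exact action.} \emph{Under (\ref{as:action}) and (\ref{as:wave}), the part of $\sg\,\cL$ quadratic in the perturbation is $\cL_\times+\cL_V+\cL_+$, up to total derivatives, where}
\begin{align}
\cL_\times={}&\tfrac12\beff\,\hx\cD\hx+c_C(\cD\hx)^2-16\kappa_4\gW^4(Z\hx)^2,\label{eq:Lx}\\
\cL_V={}&\sum_{i=1,2}\Big[\tfrac12\beff\,b_i^2+c_C\,b_i\cD b_i+3(-1)^ig_3\,b_iZb_i\Big],\label{eq:LV}\\
\cL_+={}&\beff\big(\tfrac12\hp\cD\hp+\tfrac32s\cD s+\varrho s\big)
+c_C\big[(\cD\hp)^2+\tfrac13(\varrho+3\cD s)^2\big]+c_Q\varrho^2\nonumber\\
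&+4\kappa_3\gW\big[\gW(\gamma_{R2}-\gW)\,\varrho\,Z\hp-3\gW^2\,\cD s\,Z\hp-3\gamma_{S2}^2\,\cD\hp\,Zs\big]\nonumber\\
&+16\kappa_4\gW^2\big[\gW^2(Z\hp)^2+\gamma_{S2}^2(Zs)^2\big]
+\tfrac12\psi_2\big(\beff\varrho+8\kappa_2\gW^2Z\hp\big)^2 .\label{eq:Lp}
\end{align}
The reflections of $x$ and $y$ separate the sectors $\hx$, $b_1$, $b_2$, and $(\hp,s,\varrho)$. Appendix~\ref{app:curv} derives the terms proportional to $\beff$, $c_C$, and $c_Q$, in which the expansion and shear of the wave cancel. Appendix~\ref{app:traces} derives the rest and shows that no higher Taylor coefficient contributes. No expansion in $a$ or in the couplings is made.

\subsection{Linear spectrum}
From now on $a$ is a nonzero constant. On modes $e^{-i(k_uu+k_vv)}$ the operators become
\begin{equation}
\cD\to\mu:=2k_uk_v,\qquad Z\to z:=-ak_v^2 .
\end{equation}
Let $m(\mu):=\beff+2c_C\mu$. The dispersion relation is $\Delta:=\Delta_\times\Delta_1\Delta_2\Delta_+=0$, with
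\begin{equation}
\Delta_\times=\mu\,m-32\kappa_4\gW^4z^2,\qquad \Delta_i=m+6(-1)^ig_3z,\qquad \Delta_+=\det A .
\label{eq:disp}
\end{equation}
The symmetric matrix $A$ of the form~\eqref{eq:Lp} has entries
\begin{align}
A_{++}&=\tfrac12\mu m+16(\kappa_4+2\psi_2\kappa_2^2)\gW^4z^2,&
A_{+s}&=-6g_3\mu z,\nonumber\\
A_{ss}&=\tfrac32\mu m+16\kappa_4\gW^2\gamma_{S2}^2z^2,&
A_{+\varrho}&=2\gW^2\big[\kappa_3(\gamma_{R2}-\gW)+2\psi_2\kappa_2\beff\big]z,\label{eq:A}\\
A_{\varrho\varrho}&=\tfrac13c_C+c_R,&
A_{s\varrho}&=\tfrac12m .\nonumber
\end{align}
When $\kappa_3=\kappa_4=0$, expanding the determinant gives
\begin{equation}
\Delta_+=\tfrac18m\Big[\mu\,m\,(6c_R\mu-\beff)+64\psi_2\kappa_2^2\gW^4z^2\,(6c_Q\mu-\beff)\Big].
\label{eq:Dplus}
\end{equation}
At $z=0$, for any $\kappa_3$ and $\kappa_4$,
\begin{equation}
\Delta(\mu,0)=\tfrac18\,\mu^2\,m^5\,(6c_R\mu-\beff).
\label{eq:flat}
\end{equation}
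These are the $2+5+1$ modes of Ref.~\cite{GfGE}, with the masses quoted above.

\section{No-go results on gravitational waves}\label{sec:nogo}
\subsection{Growth rates}\label{sec:growth}
For each $\lambda>0$, the function $\tau_\lambda=(\lambda u+v/\lambda)/\sqrt2$ is the proper time of a family of freely falling observers. These families are related by boosts along the wave. A mode with $\im k_u>0$ and $\im k_v>0$ has modulus $e^{\Gamma\tau_\lambda}$, where
\begin{equation}
\lambda^2=\frac{\im k_u}{\im k_v},\qquad \Gamma^2=2\im k_u\,\im k_v .
\end{equation}
In that frame it has real wave number and grows at the rate $\Gamma$. Let $\Gamma_*$ be the supremum of $\Gamma$ over these roots of $\Delta$, or zero if there are none. An ordinary tachyon has finite $\Gamma_*$, equal to the modulus of its mass. An infinite $\Gamma_*$ is a stronger pathology: no time scale bounds the instability for all observers.

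\paragraph*{Classification.} \emph{For every action~\eqref{eq:L} and every $a\ne0$, $\Gamma_*$ is finite if and only if}
\begin{equation}
\gW=0\qquad\text{\emph{or}}\qquad \kappa_3=\kappa_4=\psi_2\kappa_2=0 .
\label{eq:criterion}
\end{equation}
\emph{In that case the dispersion relation is the Minkowski one, Eq.~\eqref{eq:flat}.}

Suppose that Eq.~\eqref{eq:criterion} holds. Then $z$ drops out of Eqs.~\eqref{eq:disp} and~\eqref{eq:A}. The roots have finitely many values of $\mu$, and $\Gamma^2\le|\mu|$.

Suppose that it fails. Then one factor of $\Delta$ depends on $z$. This factor is $\Delta_1$ if $\kappa_3\ne0$ and $\Delta_\times$ if $\kappa_4\ne0$. Otherwise it is $\Delta_+$, by Eq.~\eqref{eq:Dplus} and $\beff\neq0$. No factor vanishes identically, by Eq.~\eqref{eq:flat}, so $\Delta$ has positive degree in $z$. For all but finitely many $M>0$, the polynomial $z\mapsto\Delta(-M,z)$ is therefore nonconstant and nonzero at $z=0$. It has a root $z\ne0$.

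The polynomial $\Delta$ is even in $z$: the map $z\to-z$ exchanges $\Delta_1$ and $\Delta_2$, and its effect on $A$ is undone by $\hp\to-\hp$. We may thus take $\operatorname{Re}(z/a)\ge0$. The equation $k_v^2=-z/a$ then has a solution with $\im k_v\ge|k_v|/\sqrt2$. Setting $k_u=-M/(2k_v)$ gives a root of $\Delta$ with
\begin{equation}
\im k_u=\frac{M\im k_v}{2|k_v|^2}>0,\qquad \Gamma^2=M\,\frac{(\im k_v)^2}{|k_v|^2}\ge\frac M2 .
\end{equation}
Since $M$ is arbitrarily large, $\Gamma_*=\infty$. This completes the proof.

\paragraph*{Flat generators and sector cancellations.} The condition~\eqref{eq:criterion} does not involve $c_C$. If $c_C=0$ while $\gW\kappa_3$ or $\gW\kappa_4$ is nonzero, the instability is visible already in the fixed frame $\lambda=1$. For $\gW\kappa_3\ne0$, one of the equations $\Delta_i=0$ reads $k_v^2=-\beff/(6|g_3a|)$ and leaves $k_u$ free. Taking $\im k_u=\im k_v$ gives
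\begin{equation}
\Gamma=\sqrt{\frac{\beff}{3|g_3a|}} ,
\end{equation}
which diverges as the wave becomes weak. For $\gW\kappa_4\ne0$, the equation $\Delta_\times=0$ becomes $\beff k_u=16\kappa_4\gW^4a^2k_v^3$. At large real $k_u-k_v$, this cubic has two nonreal roots, and $\Gamma$ grows as $|k_u-k_v|^{1/3}$.

For the GfE blocks and a common generator, the absence of the Minkowski pole together with $\Gamma_*<\infty$ is therefore equivalent to
\begin{equation}
F''(1)=F'''(1)=F''''(1)=0 .
\end{equation}
The trace-projected and $q=0$ theories of Ref.~\cite{GfGE} pass the test.

\subsection{Superluminal gravitons}\label{sec:super}
\paragraph*{Sign of $\kappa_4$.} Petz's proof of data processing for the divergence generated by $F$ assumes that $F$ is operator concave~\cite{Petz}. If $F_2$ is operator concave on $(0,\infty)$, then $-F_2(1-x)$ is operator convex on $(-1,1)$. The integral representation of such functions (Theorem~V.4.6 of Ref.~\cite{Bhatia}) gives a finite positive measure $\omega$ on $[-1,1]$ with
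\begin{equation}
-F_2(1-x)=x+\int\frac{x^2}{1-tx}\,d\omega(t),\qquad \kappa_k=\int t^{k-2}\,d\omega(t).
\label{eq:Kraus}
\end{equation}
Hence $\kappa_4\ge0$. Equality forces $\omega$ to be supported at $t=0$, so that $F_2$ is a polynomial of degree at most two. Thus $\kappa_4>0$ for every other operator-concave generator. By Eq.~\eqref{eq:SM}, $\kappa_4>0$ also holds for all $q>0$ and all $r$.

\paragraph*{Time advance.} \emph{If $\gW\ne0$ and $\kappa_4>0$, the massless $\times$ graviton moves outside the light cone at all sufficiently low frequencies, whatever the choice of $F_0$, $F_1$, $\Psi$, and the other couplings. If also $c_C\ge0$, as for concave generators, it does so at every frequency.}

Put $k_v=p>0$. The massless branch is the root $\mu(p)>0$ of
\begin{equation}
\mu(\beff+2c_C\mu)=32\kappa_4\gW^4a^2p^4
\label{eq:cross}
\end{equation}
that tends to zero with $p$. Superpositions of these modes are exact solutions of the linearized equations. By Plancherel's theorem, the centroid in $v$ of such a packet moves with the spectral average of $dv/du=-dk_u/dp$, where $k_u=\mu/(2p)$. Differentiating Eq.~\eqref{eq:cross} gives
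\begin{equation}
p\frac{d\mu}{dp}=4\mu\,\frac{\beff+2c_C\mu}{\beff+4c_C\mu}\ge2\mu ,
\end{equation}
where the inequality holds for all $p$ if $c_C\ge0$, and for small $p$ in any case. It follows that $dv/du\le-\mu/(2p^2)<0$. The tangent $\partial_u+(dv/du)\,\partial_v$ has squared norm $-2\,dv/du>0$ and is spacelike, as claimed.

The two limits are
\begin{equation}
\frac{dv}{du}\sim-\frac{48\kappa_4\gW^4}{\beff}\,a^2p^2\quad(p\to0),\qquad
\frac{dv}{du}\to-2\gW^2|a|\sqrt{\frac{\kappa_4}{c_C}}\quad(p\to\infty,\ c_C>0).
\label{eq:limits}
\end{equation}
The second is a spacelike characteristic of the exact equation. The first does not contain $c_C$, so it is unchanged when the ghost is discarded by order reduction. For the GfE blocks it equals $-\frac23q(q+1)(q+2)\beta^3a^2p^2$, independently of $r$.

\subsection{Effective theory and independent connections}\label{sec:eft}
The low-frequency effect is tied to a coupling that field redefinitions cannot remove. Scale every $\gamma$ by $\varepsilon$ and divide the action by $\varepsilon$, so that it reads $S_0+\varepsilon S_1+\varepsilon^2S_2+\varepsilon^3S_3+\cdots$. The curvature-squared term $S_1$ is stationary on every solution of $S_0$ and reduces there to a topological term. Solutions are therefore first corrected at order $\varepsilon^2$, and this correction changes the stationary value of the action only at order $\varepsilon^4$. Through eight derivatives, the on-shell action is obtained by evaluating $S_2$ and $S_3$ on Ricci-flat metrics.

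The Weyl operator is the direct sum of a traceless complex $3\times3$ matrix $W$ and its conjugate. The Cayley--Hamilton theorem gives $\tr W^4=\frac12(\tr W^2)^2$. Since $C^2=2\operatorname{Re}\tr W^2$ and $C\tilde C=\pm2\im\tr W^2$,
\begin{equation}
\Tr\mathsf C^4=\tfrac14\big[(C^2)^2-(C\tilde C)^2\big].
\label{eq:C4}
\end{equation}
The effective Lagrangian is consequently
\begin{equation}
\cL_{\rm eff}=\beff R+\kappa_3\gW^3\Tr\mathsf C^3+\tfrac14\gW^4\Big[(\kappa_4+2\psi_2\kappa_2^2)(C^2)^2-\kappa_4(C\tilde C)^2\Big].
\label{eq:Leff}
\end{equation}

The same Lagrangian results if the torsion-free connection is varied independently, with $\mathsf C$ defined by projecting its curvature onto tensors with the Weyl symmetries. The solutions of $S_0$ are again Ricci-flat metrics with their Levi-Civita connection. On them, the squares of Ricci-type tensors are stationary. The connection variation of $\int\sg\,C^2$ vanishes because $\nabla^\mu C_{\mu\nu\rho\sigma}=0$. Its metric variation is algebraic and trace-free, so it vanishes by the identity $C_{\mu\alpha\beta\gamma}C_\nu{}^{\alpha\beta\gamma}=\frac14C^2g_{\mu\nu}$. The preceding argument then applies unchanged.

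For a Lagrangian with terms $c_1(C^2)^2+c_2(C\tilde C)^2$ and a positive Einstein term, subluminal propagation requires $c_1,c_2\ge0$~\cite{GK}. The same signs follow from unitarity and analyticity of the tree-level four-graviton amplitude in a weakly coupled completion~\cite{BCR}. Exchanges between two cubic Weyl vertices start at ten derivatives and do not affect these terms. Equation~\eqref{eq:Leff} has $c_2=-\frac14\kappa_4\gW^4$. For $\gW\neq0$ and $\kappa_4>0$, no such completion can reproduce the action through eight derivatives, with either choice of connection. The function $\Psi$ changes $c_1$ only.

\subsection{The Cauchy problem}\label{sec:cauchy}
\emph{For the GfE blocks, suppose that $r\ge q>0$, or that $0<q\le2$ and $r\ge0$. Then the linearized Cauchy problem on the surface $\tau_1=0$ is ill-posed for every $a\ne0$.} This includes GfE, all Tsallis theories with $q>0$, and the R\'enyi theories with $0<q\le2$.

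Let $D(\mu,z)$ be the part of $\Delta_+$ of highest degree, which is four. For GfE,
\begin{equation}
D\propto25\mu^4-8\beta^2\mu^2z^2+128\beta^4z^4 .
\end{equation}
Appendix~\ref{app:pos} shows that, throughout the stated range, $D>0$ for all real $(\mu,z)\neq(0,0)$. Set $k_u=k(\Omega+1)$ and $k_v=k(\Omega-1)$ with $k>0$. As $k\to\infty$, locally uniformly in $\Omega$,
\begin{equation}
k^{-8}\Delta_+\to(\Omega-1)^4\,D\big(2(\Omega+1),-a(\Omega-1)\big).
\end{equation}
The last factor is a real quartic with no real root, so it has a root $\Omega_*$ with $\im\Omega_*>0$. By Hurwitz's theorem, $\Delta_+$ has roots $\Omega(k)\to\Omega_*$. The corresponding modes have real wave number in the frame $\lambda=1$ and grow at the rate $\sqrt2\,k\im\Omega(k)$.

Normalize their amplitude $(\hp,s,\varrho)$ to length $e^{-\sqrt k}$. On compact subsets of $\tau_1=0$, the perturbations and all their derivatives tend to zero. At each $\tau_1>0$ they diverge, and so does their linearized curvature, by Eq.~\eqref{eq:UM} below and $\varrho=\delta R$. Solutions therefore do not depend continuously on their data. Unlike the obstruction of Ref.~\cite{Pereira2}, this one occurs on Ricci-flat solutions.

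\section{A ghost-free branch without the Weyl tensor}\label{sec:free}
Setting $\gW=0$ removes the effects of Sec.~\ref{sec:nogo}. With the Levi-Civita connection, the traceless Ricci tensor still gives $c_C\ne0$ and a ghost. This remaining ghost disappears when the connection is independent.

\begin{hypothesis}{Weyl-free action}{as:free}We take $\gW=0$ and $\kappa_2^{(n)}>0$ for all $n$. The blocks~\eqref{eq:blocks} are built from $g$ and the symmetrized Ricci tensor $\hat R_{\mu\nu}$ of an independent torsion-free connection. Matter is a real, minimally coupled scalar $\phi$ of mass $m_\phi$. As in Ref.~\cite{GfE}, it adds $\alpha m_\phi^2\phi^2$ to $\bN_{(0)}$ and $\alpha M_\mu{}^\nu$ to $\bN_{(1)}$, where $M_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi$ and $\alpha>0$.
\end{hypothesis}

\emph{Under (\ref{as:free}), in a neighborhood of vanishing $\hat R_{\mu\nu}$ and matter invariants, the full nonlinear theory is equivalent to Einstein gravity for a metric $\hat g$ coupled to one scalar field. The scalar equation is hyperbolic, its characteristic cone lies on or inside the light cone of $\hat g$, and its stress tensor obeys the dominant energy condition. In vacuum, $\hat g=g$ and the equations are $R_{\mu\nu}=0$.}

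\subsection{Einstein frame}
We use the auxiliary-field method of Ricci-based gravity~\cite{BFFV,Afonso}. Let $\mathfrak g^{\mu\nu}=\sg\,g^{\mu\nu}$, and introduce a symmetric tensor $\Sigma_{\mu\nu}$ and a second density $\hat{\mathfrak g}^{\mu\nu}=\sqrt{-\hat g}\,\hat g^{\mu\nu}$. Consider
\begin{equation}
\int\big[\beff\,\hat{\mathfrak g}^{\mu\nu}\hat R_{\mu\nu}+\mathcal U\big]d^4x,\qquad
\mathcal U=\sg\,\cL(g,\Sigma,\phi)-\beff\,\hat{\mathfrak g}^{\mu\nu}\Sigma_{\mu\nu}.
\end{equation}
The equations for $\hat{\mathfrak g}$ and $\Sigma$ set $\Sigma=\hat R$ and determine $\hat{\mathfrak g}$ algebraically. Eliminating them returns the original action.

We can instead eliminate $\mathfrak g$ and $\Sigma$, which appear only in $\mathcal U$. With $\cL_{\ge2}$ the terms of degree at least two in $\bN_{(n)}-\mathbf 1$,
\begin{equation}
\mathcal U=(\mathfrak g-\hat{\mathfrak g})^{\mu\nu}(\beff\Sigma-\alpha M)_{\mu\nu}-\alpha\,\hat{\mathfrak g}^{\mu\nu}M_{\mu\nu}+\sg\,\big(\cL_{\ge2}-\alpha m_\phi^2\phi^2\big).
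\label{eq:U}
\end{equation}
Without matter, $(\mathfrak g,\Sigma)=(\hat{\mathfrak g},0)$ is a critical point. Its Hessian has a vanishing $\mathfrak g\mathfrak g$ block and a mixed block equal to $\beff$ times the identity, so it is invertible. The implicit function theorem gives a unique nearby critical point, analytic in $M_{\mu\nu}$ and $m_\phi^2\phi^2$.

By Lorentz invariance, the critical value is $\sqrt{-\hat g}\,\cP(w,m_\phi^2\phi^2)$, where $w=\hat g^{\mu\nu}M_{\mu\nu}$ and $\cP$ is analytic. Any gradient with small $|w|$ has small components in some frame, so the construction covers all such gradients. The connection now appears only in the Palatini term, and its equation makes it the Levi-Civita connection of $\hat g$. The theory is exactly
\begin{equation}
\int\sqrt{-\hat g}\,\big[\beff R(\hat g)+\cP\big]d^4x .
\label{eq:kess}
\end{equation}

\subsection{Sign of the scalar interaction}
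Switch off the mass term. At the critical point, $\mathfrak g-\hat{\mathfrak g}=O(M)$ and $\beff\Sigma=\alpha M+O(M^2)$. The first term of Eq.~\eqref{eq:U} is then cubic in $M$. The linear trace $\sum_n\Tr(\bN_{(n)}-\mathbf 1)$ vanishes at $\Sigma=\alpha M/\beff$, so $\psi_2$ does not contribute at second order. Since $M$ has rank one, its traceless part has square $\frac34w^2$. Evaluating $\sum_n\kappa_2^{(n)}\Tr(\bN_{(n)}-\mathbf 1)^2$ gives
\begin{gather}
\cP(w,0)=-\alpha w+c\,\alpha^2w^2+O(w^3),\\
\beff^2\,c=\kappa_2^{(0)}\gamma_{R0}^2+\kappa_2^{(1)}\big[\tfrac34(\beff-\gamma_{S1})^2+\tfrac14(\beff-\gamma_{R1})^2\big]+\kappa_2\big[\tfrac32\gamma_{S2}^2+\tfrac16\gamma_{R2}^2\big].
\label{eq:c}
\end{gather}
Thus $c\ge0$. For the GfE blocks with the Weyl part removed, $c=10q/27$ for every $r$.

If $c>0$, then near the origin
\begin{equation}
\cP_w<0,\qquad \cP_{ww}>0,\qquad \cP_w+2w\cP_{ww}<0,\qquad V:=w\cP_w-\cP\ge0 .
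\end{equation}
The last inequality holds because $V=c\alpha^2w^2+O(w^3)$ at zero mass, while the derivative of $V$ with respect to $m_\phi^2\phi^2$ is close to $\alpha$. The principal symbol of the scalar equation is
\begin{equation}
-\cP_w\,\hat g^{\mu\nu}-2\cP_{ww}\,\partial^\mu\phi\,\partial^\nu\phi .
\end{equation}
It is Lorentzian by the first and third inequalities. By the second, it is negative on every $\hat g$-timelike covector, so the scalar is not superluminal. The stress tensor is
\begin{equation}
T_{\mu\nu}=-\cP_w\,(2M_{\mu\nu}-w\,\hat g_{\mu\nu})-V\hat g_{\mu\nu}.
\end{equation}
This is a positive multiple of the free massless stress tensor plus a non-negative vacuum energy, so it obeys the dominant energy condition.

If $c=0$, Eq.~\eqref{eq:c} leaves only $\gamma_{S1}=\gamma_{R1}=\beff$ nonzero. Then $\cL$ depends on $\Sigma$ and $M$ through $\beff\Sigma-\alpha M$. Shifting $\Sigma$ gives $\cP=-\alpha w-V(\phi)$, with $V\geq0$ near $\phi=0$, and the same conclusions hold.

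The theory~\eqref{eq:kess} propagates the two graviton polarizations and $\phi$. Asymptotically flat data in this domain have non-negative energy by the positive energy theorem~\cite{Witten}.

\section{Discussion and conclusions}\label{sec:disc}
\subsection{Universality}
On a plane wave, the whole family~\eqref{eq:L} is governed by its quadratic couplings together with $\kappa_3$ and $\kappa_4$ of the 2-form generator. At fixed $q$, the Tsallis, R\'enyi, and Sharma--Mittal theories have the same $\times$ and vector sectors. They differ only through the last square in Eq.~\eqref{eq:Lp}. Table~\ref{tab:summary} collects the results.

\begin{table}[h]
\caption{Spectra on Minkowski space and on a plane wave. The first four rows use the Levi-Civita connection. The last column refers to the massless $\times$ graviton at low frequency.}
\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lccc}
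Theory & Minkowski spin-2 ghost & $\Gamma_*$ & Propagation\\
\hline
GfE blocks, $q>0$ & present & infinite & superluminal\\
$c_C=0$, with $\gW\kappa_3\ne0$ or $\gW\kappa_4\ne0$ & absent & infinite & superluminal if $\kappa_4>0$\\
$q=0$, or trace-projected & absent & finite & luminal\\
$\gW=0$, $c_C\neq0$ & present & finite & luminal\\
$\gW=0$, independent connection & absent & zero & luminal
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Summary}
We have extended the spectrum of GfGE from Minkowski space to exact plane waves, for arbitrary generators in each sector. The Minkowski condition $c_C=0$ must be supplemented by Eq.~\eqref{eq:criterion}. For the entropies with $q>0$, and more generally for operator-concave generators beyond quadratic ones, the decisive coupling is $\gW$. If it is nonzero, the graviton is superluminal both in the exact theory and in its low-energy expansion. If it vanishes, an independent connection removes the ghost without projecting out the Ricci tensor or flattening the generator.

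\subsection{Open problems}
\paragraph*{Quantum corrections.} Our results are classical, and the amplitude bound of Sec.~\ref{sec:eft} is a tree-level statement. When $\beta$ is of Planck size, graviton loops compete with the quartic terms. We also do not claim that the low-frequency advance can be resolved within the range of validity of the effective theory; comparable advances generically cannot~\cite{Chen}.

\paragraph*{Higher Taylor coefficients.} Plane waves do not probe $\kappa_k$ for $k\ge5$. Generators with $\kappa_3=\kappa_4=0$ and a nonzero higher coefficient are therefore not excluded by our test, although Eq.~\eqref{eq:Kraus} shows that they are not operator concave.

\paragraph*{Strong fields and form fields.} The equivalence of Sec.~\ref{sec:free} is proved in a weak-field domain and for scalar matter. Its global extension, and the inclusion of the 1- and 2-form matter fields of Ref.~\cite{GfE}, remain to be studied.

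\appendix
\section{Curvature of the perturbed wave}\label{app:curv}
Let $\theta_i=E_i'/E_i$, $\theta=\theta_1+\theta_2$, and $\sigma=\theta_1-\theta_2$. Equation~\eqref{eq:wave} gives $\theta'=-\frac12(\theta^2+\sigma^2)$. On a Ricci-flat background, the second-order Einstein--Hilbert Lagrangian is $-\frac12h^{\mu\nu}\delta G_{\mu\nu}$. The Gauss--Bonnet identity replaces $C^2$ by $2R_{\mu\nu}R^{\mu\nu}-\frac23R^2$. Only first-order curvatures are therefore needed, and we omit the symbol $\delta$ on them.

\paragraph*{The fields $\hp$, $s$, $\varrho$.} The metric is a warped product over the two-dimensional metric $-2\,du\,dv+h_{uu}du^2$, with scale factors $\hat E_{1,2}=E_{1,2}\,e^{(s\pm\hp)/2}$. To first order, the base has Gaussian curvature $K=\frac12\ddot h_{uu}$ and Christoffel symbol $\Gamma^u_{uu}=\frac12\dot h_{uu}$. For $A,B\in\{u,v\}$, the warped-product formulas are $R_{AiBi}=-\nabla_A\nabla_B\hat E_i/\hat E_i$ and $R_{1212}=-\nabla\hat E_1\cdot\nabla\hat E_2/(\hat E_1\hat E_2)$. Before the rescaling of the fields, they give
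\begin{align}
R_{vv}&=-\ddot s,& R_{uu}&=-s''-\theta s'-\sigma\hp'+\tfrac12\theta\dot h_{uu},\nonumber\\
R_{11}+R_{22}&=2\dot s'+2\theta\dot s,& R_{uv}&=-K-\dot s'-\tfrac12\theta\dot s-\tfrac12\sigma\dot h_+,\\
R_{11}-R_{22}&=2\dot h_+'+\theta\dot h_++\sigma\dot s,& R_{1212}&=\tfrac12(\theta\dot s-\sigma\dot h_+).\nonumber
\end{align}
Absorbing $\sqrt{E_1E_2}$ replaces $\partial_u$ by $\partial_u-\theta/2$ and cancels the volume element. Eliminating $K$ through $\varrho=-2R_{uv}+R_{11}+R_{22}$, we obtain
\begin{align}
K&=\tfrac12\varrho-2\dot s'-\tfrac12\theta\dot s-\tfrac12\sigma\dot h_+,& R_{uv}&=-\tfrac12\varrho+\dot s'+\tfrac12\theta\dot s,\nonumber\\
R_{11}+R_{22}&=2\dot s'+\theta\dot s,& R_{11}-R_{22}&=2\dot h_+'+\sigma\dot s,\label{eq:ric}\\
\dot R_{uu}&=-\dot s''-2\theta\dot s'-\big(\tfrac12\theta^2+\tfrac14\sigma^2\big)\dot s-\sigma\dot h_+'+\tfrac12\theta\varrho,&
C_{1212}&=\tfrac16\varrho-\dot s'-\tfrac12\sigma\dot h_+ .\nonumber
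\end{align}
The last expression uses $C_{1212}=R_{1212}-\frac12(R_{11}+R_{22})+\frac16\varrho$. The Einstein term is
\begin{equation}
-\tfrac12h^{\mu\nu}G_{\mu\nu}\simeq Ks+\tfrac12\varrho s-\tfrac12s(R_{11}+R_{22})-\tfrac12\hp(R_{11}-R_{22})
\simeq\varrho s+\tfrac32s\cD s+\tfrac12\hp\cD\hp .
\end{equation}
The contributions to $R_{\mu\nu}R^{\mu\nu}$ are
\begin{align}
2R_{uu}R_{vv}\simeq2\dot s\dot R_{uu}&\simeq2\dot s'^2+\big(2\theta'-\theta^2-\tfrac12\sigma^2\big)\dot s^2-2\sigma\dot s\dot h_+'+\theta\varrho\dot s,\nonumber\\
2R_{uv}^2+\tfrac12(R_{11}+R_{22})^2&\simeq4\dot s'^2+(\theta^2-2\theta')\dot s^2+\tfrac12\varrho^2-2\varrho\dot s'-\theta\varrho\dot s,\\
\tfrac12(R_{11}-R_{22})^2&=2\dot h_+'^2+2\sigma\dot s\dot h_+'+\tfrac12\sigma^2\dot s^2 .\nonumber
\end{align}
All terms with $\theta$ or $\sigma$ cancel in the sum, leaving
\begin{equation}
R_{\mu\nu}R^{\mu\nu}\simeq\tfrac32(\cD s)^2+\tfrac12(\cD\hp)^2+\varrho\,\cD s+\tfrac12\varrho^2 .
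\end{equation}
Hence $2R_{\mu\nu}R^{\mu\nu}-\frac23R^2\simeq(\cD\hp)^2+\frac13(\varrho+3\cD s)^2$, which completes the first line of Eq.~\eqref{eq:Lp}.

\paragraph*{The field $\hx$.} For a metric $-2\,du\,dv+\mathsf g_{ij}(u,v)dx^idx^j$, the coordinate components are
\begin{equation}
R^i{}_j=-\frac{\partial^A\big(\sqrt{\mathsf g}\,\mathsf g^{ik}\partial_A\mathsf g_{kj}\big)}{2\sqrt{\mathsf g}},\qquad
R_{uvij}=\tfrac14\mathsf g^{kl}\big(\dot{\mathsf g}_{ik}\mathsf g'_{lj}-\mathsf g'_{ik}\dot{\mathsf g}_{lj}\big).
\end{equation}
With $\mathsf g_{12}=E_1E_2\hx$, the rescaled frame components are $R_{12}=-\frac12\cD\hx$ and $R_{uv12}=-\frac12\sigma\dot h_\times$. The Einstein term is $-\hx R_{12}$, and $2R_{\mu\nu}R^{\mu\nu}=4R_{12}^2$. These are the first two terms of Eq.~\eqref{eq:Lx}.

\paragraph*{The fields $b_i$.} The perturbation $h_{u1}$ is a Kaluza--Klein potential with field strength $\mathcal F_{vu}=b_1/E_1$. The reduction formula $R_{A1}=\nabla^B(E_1^3E_2\mathcal F_{AB})/(2E_1^2E_2)$ gives, after rescaling,
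\begin{equation}
R_{v1}=-\tfrac12\dot b_1,\qquad R_{u1}=\tfrac12\big[b_1'+(\theta+\tfrac12\sigma)b_1\big].
\end{equation}
The Einstein term is $h_{u1}R_{v1}\simeq\frac12b_1^2$, and $2R_{\mu\nu}R^{\mu\nu}=-8R_{u1}R_{v1}\simeq b_1\cD b_1$. The same holds for $b_2$.

We also need $R_{v1uv}$ and $R_{v212}$. Covariance under boosts in the $(u,v)$ plane allows only the term $\ddot h_{u1}$ in them, so they take their flat-space values,
\begin{equation}
R_{v1uv}=-R_{v1},\qquad R_{v212}=0 .
\label{eq:vec}
\end{equation}

\section{Cubic and quartic traces}\label{app:traces}
Since $\cL_{\ge3}$ and its first derivative vanish on the background, its second variation is its Hessian evaluated on the first-order frame components of the curvature. A change of frame does not affect the components used below.

Write $\bX_{(2)}=\bX_0+\bY$, where $\bY$ is the operator of the first-order curvature tensor $\cY_{abcd}$, weighted as in Eq.~\eqref{eq:blocks}. On the ordered pairs $(ui),(vi),(uv),(12)$, it has matrix elements $2\cY_{ab}{}^{cd}$. Let $\mathsf e_+=\operatorname{diag}(1,-1)$, and let $\mathsf e_\times$ be the symmetric matrix with unit off-diagonal entries. The background operator has only the entries $(\bX_0)_{ui}{}^{vj}=2a\gW(\mathsf e_+)_{ij}$, and $\bX_0^2=0$.

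In $\Tr\bX_{(2)}^k$, a term with two factors $\bY$ and at least three factors $\bX_0$ has two adjacent factors $\bX_0$ and vanishes. Thus only $k\le4$ contributes. The other two blocks vanish on the background and contribute only through $k\le2$. The argument of $\Psi$ also vanishes there, so $\Psi$ contributes only $\frac12\psi_2$ times the square of its first-order argument.

Define $U_{ij}=\cY_{vivj}$ and $P_{ij}=\cY_{uivj}$. Matrix multiplication gives
\begin{align}
\Tr\bX_{(2)}^2\big|_1&=2\Tr\bX_0\bY=-8a\gW\tr(\mathsf e_+U),\nonumber\\
\Tr\bX_{(2)}^3\big|_2&=3\Tr\bX_0\bY^2=24a\gW\Big[2\tr(\mathsf e_+UP)+(\mathsf e_+)_{ij}\big(\cY_{viuv}\cY_{vjuv}-\cY_{vi12}\cY_{vj12}\big)\Big],\label{eq:traces}\\
\Tr\bX_{(2)}^4\big|_2&=2\Tr(\bX_0\bY)^2=32a^2\gW^2\tr(\mathsf e_+U\mathsf e_+U),\nonumber
\end{align}
where the subscript is the order in the perturbation. The traceless-Ricci part of the Riemann tensor is $\frac12(S_{ac}g_{bd}+S_{bd}g_{ac}-S_{ad}g_{bc}-S_{bc}g_{ad})$. Together with $R_{vivj}=-\frac12\ddot h_{ij}$, the tracelessness of the Weyl tensor, and the first Bianchi identity, this gives
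\begin{align}
U&=-\tfrac12\big[\gamma_{S2}\,\ddot s\,\mathbf 1+\gW(\ddot h_+\mathsf e_++\ddot h_\times\mathsf e_\times)\big],\label{eq:UM}\\
P_{ij}&=\big(\tfrac12\gW C_{1212}-\tfrac1{12}\gamma_{R2}\varrho\big)\delta_{ij}-\tfrac12\gamma_{S2}\big[\tfrac12(R_{11}-R_{22})\mathsf e_++R_{12}\mathsf e_\times\big]_{ij}+\tfrac12\gW R_{uvij}.\nonumber
\end{align}
The first and third traces are therefore
\begin{equation}
\Tr\bX_{(2)}^2\big|_1=8\gW^2Z\hp,\qquad
\Tr\bX_{(2)}^4\big|_2=16\gW^2\big[\gamma_{S2}^2(Zs)^2+\gW^2(Z\hp)^2-\gW^2(Z\hx)^2\big].
\label{eq:T4}
\end{equation}
These give the $\psi_2$ and $\kappa_4$ terms of Eqs.~\eqref{eq:Lx} and~\eqref{eq:Lp}.

In $\tr(\mathsf e_+UP)$, the terms containing $\sigma$ are multiples of $\dot s\ddot s$, $\dot h_+\ddot h_+$, and $\dot h_\times\ddot h_\times$ with coefficients that depend only on $u$. They are total derivatives. Using Eq.~\eqref{eq:ric}, the rest is
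\begin{equation}
\tr(\mathsf e_+UP)\simeq\tfrac1{12}\gW(\gamma_{R2}-\gW)\,\varrho\,\ddot h_+-\tfrac14\gW^2\,\ddot h_+\cD s-\tfrac14\gamma_{S2}^2\,\ddot s\,\cD\hp .
\end{equation}
Multiplying by $48\kappa_3a\gW$ gives the second line of Eq.~\eqref{eq:Lp}. There is no cubic term for $\hx$.

For $b_1$, Eq.~\eqref{eq:vec} gives
\begin{equation}
\cY_{v1uv}=-\tfrac12(\gW+\gamma_{S2})R_{v1},\qquad \cY_{v212}=\tfrac12(\gamma_{S2}-\gW)R_{v1}.
\end{equation}
Their squares enter Eq.~\eqref{eq:traces} with the same sign. The field $b_2$ enters with the opposite sign, so the contribution to the Lagrangian is $3g_3a(\dot b_1^2-\dot b_2^2)$. An integration by parts gives the last term of Eq.~\eqref{eq:LV}.

\section{Positivity of the principal determinant}\label{app:pos}
For the GfE blocks, $\beff=3\beta$, $c_C=\frac52\kappa_2\beta^2$, $c_Q=\frac53\kappa_2\beta^2$, and $g_3=2\kappa_3\beta^3$. Define $\tilde\varrho=\varrho+\mu s$, $\zeta=4\beta z\sqrt{\kappa_4/\kappa_2}$, and the positive numbers $\eta$ and $\nu$ by
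\begin{equation}
\eta^2=\frac{\kappa_3^2}{\kappa_2\kappa_4}=\frac{4(q+1)}{3(q+2)},\qquad
\nu^2=\frac{\kappa_2^3}{\kappa_4}=\frac{3q^2}{(q+1)(q+2)}.
\end{equation}
Let $\epsilon=(q-r)/(11q)$. Dropping the Einstein term from Eq.~\eqref{eq:Lp} leaves $\kappa_2\beta^2Q$, where
\begin{equation}
Q=\tfrac52\tilde\varrho^2+5\mu^2s^2+\tfrac52\mu^2\hp^2+\zeta^2(s^2+\hp^2)-6\eta\,\mu\zeta\,s\hp-\epsilon\,(3\tilde\varrho+\chi)^2,\qquad \chi=2\nu\zeta\hp-3\mu s .
\end{equation}
The polynomial $D$ is the determinant of $\kappa_2\beta^2Q$. It suffices to show that $Q$ is positive definite for real $(\mu,\zeta)\ne(0,0)$. For positive $a_1,\dots,a_4$, the inequality of arithmetic and geometric means gives
\begin{equation}
a_1\mu^2s^2+a_2\zeta^2\hp^2+a_3\mu^2\hp^2+a_4\zeta^2s^2\ge2\big(\sqrt{a_1a_2}+\sqrt{a_3a_4}\big)|\mu\zeta s\hp| .
\label{eq:amgm}
\end{equation}
The left side is positive definite in $(s,\hp)$. It remains so after adding any multiple of $\mu\zeta s\hp$ whose coefficient is strictly smaller in modulus than the one on the right.

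If $r\ge q>0$, then $\epsilon\le0$. The claim follows from $6\eta<4\sqrt3<7<2\sqrt5+\sqrt{10}$.

If $0<q\le2$ and $0\le r<q$, then $0<\epsilon\le\frac1{11}$, $\frac23<\eta\le1$, and $\nu\le1$. The Cauchy--Schwarz inequality gives $(3\tilde\varrho+\chi)^2\le\frac{53}5\big(\frac52\tilde\varrho^2+\frac17\chi^2\big)$. Therefore
\begin{equation}
Q\ge\tfrac1{11}\tilde\varrho^2+\tfrac{26}7\mu^2s^2+\big(1-\tfrac47\nu^2\big)\zeta^2\hp^2+\tfrac52\mu^2\hp^2+\zeta^2s^2-\big(6\eta-\tfrac{12}7\nu\big)\mu\zeta s\hp .
\end{equation}
The last bracket is positive. By Eq.~\eqref{eq:amgm}, it is enough that
\begin{equation}
6\eta<\sqrt{10}+\tfrac27\sqrt{26(7-4\nu^2)}+\tfrac{12}7\nu .
\end{equation}
The right side is concave on $0\le\nu\le1$ and exceeds $6$ at both endpoints. Since $6\eta\le6$, the inequality holds.

\section{Analytic checks}\label{app:checks}
Equation~\eqref{eq:flat} reproduces the known Minkowski masses. The terms of Eq.~\eqref{eq:T4} proportional to $\gW^4$ agree with Eq.~\eqref{eq:C4}, since $C^2=8Z\hp$ and $C\tilde C=\pm8Z\hx$ at first order. For a pure Weyl block, the cubic term of Eq.~\eqref{eq:Lp} is $-4\kappa_3\gW^3(\varrho+3\cD s)Z\hp$. It vanishes, as it must, on conformal perturbations, for which $\varrho=-3\cD s$.

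A further check relates sectors that were computed separately. Suppose that $c_C\ne0$ and $A_{\varrho\varrho}\neq0$. At first order in $z$, Eqs.~\eqref{eq:disp} and~\eqref{eq:A} split the fivefold root $m(\mu)=0$ by
\begin{equation}
\delta\mu=\frac{g_3z}{c_C}\times\big\{0,\ \pm3,\ \pm\sqrt{12}\big\},
\end{equation}
in the $\times$, vector, and $+$ sectors, respectively. These numbers are the eigenvalues of $J_x^2-J_y^2$ in the spin-2 representation, as required for the quadrupole coupling of a massive spin-2 particle to the wave.

\end{document}
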